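# Stable sheaves and theta series

Claude

*Autonomous unpublished manuscript*

**Abstract.** Double-box configurations compute Euler characteristics of moduli spaces of rank 2 sheaves on toric threefolds. In the known cases the generating function is a power of MacMahon's function times a rational function, and Gholampour and Kool predicted this shape in every rank on every smooth projective threefold. We show that the prediction fails in every rank $r\ge 2$, already on blow-ups of $\mathbb P^3$: the remaining factor need not even be D-finite. We first find a theta series in a weighted count of quotients of a rank 2 bundle along a rational curve. We then use wall-crossing and a condensation relation to express that count in terms of stable sheaves.

**Keywords:** stable sheaves, Quot schemes, MacMahon function, theta series, condensation

## 1. Introduction

This paper is about the generating functions that double-box configurations were designed to compute. Let $X$ be a smooth complex projective threefold with an ample divisor $H$. Let $\mathcal M_H(r,c_1,c_2,n)$ be the moduli space of slope-stable torsion-free sheaves $F$ of rank $r$, with Chern classes $c_1,c_2$ and $\chi(F)=-n$. Consider the Laurent series

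$$
\mathsf Z_{X,H,r,c_1,c_2}(q)=M(q)^{-r\,e(X)}\sum_{n\in\mathbb Z}e\big(\mathcal M_H(r,c_1,c_2,n)\big)\,q^n, \tag{1}
$$

where $e(\cdot)$ is the topological Euler characteristic and $M(q)=\prod_{i\ge1}(1-q^i)^{-i}$. Gholampour and Kool [GK19, §1] stated the expectation that (1) is always a rational function. (They index by $c_3$, which replaces $q$ by $q^{-2}$ and multiplies by a monomial.) We disprove this.

**Theorem 1.** *Let $r\ge2$. There are a threefold $X$, obtained from $\mathbb P^3$ by blowing up points and smooth curves, an ample divisor $H$, and classes $c_1,c_2$, such that $\mathsf Z_{X,H,r,c_1,c_2}(q)$ is not D-finite. In particular, it is neither rational nor algebraic. Every slope-semistable sheaf with these invariants is slope-stable, so the moduli spaces in (1) are projective.*

The earlier results all pointed towards rationality. Gholampour, Kool and Young [GKY18] introduced double-box configurations and used them to compute rational examples of (1) on $\mathbb P^3$. The underlying product formula has a geometric proof [GK17], and Benko and Young [BY25] gave a combinatorial one using double dimers and condensation. On any threefold, the sheaves with isolated singularities contribute a Laurent polynomial to (1) [GK19]. The same paper announces rationality for toric threefolds. On Calabi–Yau threefolds, rationality in rank 1 follows from [Tod10] and the DT/PT correspondence [ST11], and Toda [Tod20] proved the analogue for Donaldson–Thomas invariants of coprime rank and degree.

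The proof has a local part and a global part. In the local part (Section 3), we count quotients of $\mathcal O^{\oplus2}$ supported on a rational curve, with a weight that records the image of one fixed vector. Some of these quotients correspond to rational points of an elliptic curve over $\mathbb C(t)$, and their heights produce a theta series. In the global part, we turn a signed count of stable sheaves into a count of pairs of subsheaves (Section 4). A three-term condensation relation then recovers the weighted count (Section 5). The weight comes from the canonical bundle in Serre duality, so it disappears on a Calabi–Yau threefold. The argument for the condensation relation is modelled on the multiplication formulas for cluster characters [CC06, CK08, GLS07].

The proof shows that at least one series in a finite list is not D-finite, without singling it out. It does not settle rank 1.

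## 2. Definitions

A Laurent series is *D-finite* if it satisfies a nonzero linear differential equation with polynomial coefficients. These series form a $\mathbb C(q)$-vector space $\mathcal D$, which contains all algebraic series [Sta, §6.4].

### 2.1. Euler characteristics

We write $\int(\cdot)\,de$ for integration against the Euler characteristic, and we integrate series coefficient by coefficient. Each coefficient below is a constructible function supported on a set of finite type, because $\chi$ is bounded below on the quotients of a fixed sheaf that have a fixed 1-cycle. We use two standard rules. First, integrals can be computed fibre by fibre. Second, if a torus preserves the integrand, we may restrict to any invariant constructible subset containing the fixed points.

For a coherent sheaf $\mathcal F$ on a smooth threefold and a constructible subset $S$, put $Z_{\mathcal F,S}=\int q^{\operatorname{length}}\,de$, taken over the zero-dimensional quotients of $\mathcal F$ supported in $S$. At a point $p$, the series $Z_{\mathcal F,p}$ depends only on the completed stalk. It is multiplicative in direct sums, and $Z_{\mathcal O,p}=M$. If $S=\bigsqcup S_j$ is a finite constructible partition with $Z_{\mathcal F,p}=Z_j$ on $S_j$, then stratifying by support gives

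$$
Z_{\mathcal F,S}=\prod_j Z_j^{\,e(S_j)}. \tag{2}
$$

**Lemma 1.** *Let $\mathfrak b\subset\mathbb C[t,x,y]$ be either the extension of a monomial ideal of finite colength in $\mathbb C[x,y]$, or $(x^2-ty^2)+(x,y)^5$. Then $Z_{\mathfrak b,0}/M$ is a rational function with constant term $1$.*

*Proof.* Put $\mathcal B=\mathbb C[t,x,y]/\mathfrak b$. This is free over $\mathbb C[t]$, with a finite basis of monomials $m_i$. By the punctual DT/PT correspondence of Stoppa and Thomas [ST11, §1], $Z_{\mathfrak b,0}/M$ is the generating function of Euler characteristics of the spaces of stable pairs on $\operatorname{Spec}\mathcal B$ with cokernel at the origin. These pairs are the $\mathcal B$-modules $\mathcal B\subset F\subset \mathcal B[t^{-1}]$, counted by $\dim F/\mathcal B<\infty$.

Use the monomial grading in the first case. In the second, give $t,x,y$ the degrees $(2,0),(1,1),(0,1)$. In both cases the degrees of the $m_i$ are distinct modulo $\deg t$. So the torus-fixed modules have the form $\bigoplus t^{-n_i}\mathbb C[t]m_i$, where $n_i\ge0$, and $n_j\ge n_i-c$ whenever $xm_i$ or $ym_i$ equals $t^cm_j$. The sum of $q^{\sum n_i}$ over the lattice points of this rational polyhedron is rational. ∎

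### 2.2. Weighted quotients

Let $C=\mathbb P^1$, with function field $\mathbb K=\mathbb C(t)$. The *height* $\operatorname{ht}$ of a point of $\mathbb P^n(\mathbb K)$ is the degree of the corresponding map $C\to\mathbb P^n$.

For $\nu\ge2$, let $U_\nu$ be the total space of $\mathcal O_C(-\nu)^{\oplus2}$. Its canonical bundle has degree $2\nu-2$ on the zero section $C$. Let $x,y$ be the fibre coordinates given by one rational trivialization of $\mathcal O_C(-\nu)$. The local ring at the generic point of $C$ is $\mathbb O=\mathbb K[x,y]_{\mathfrak m}$, where $\mathfrak m=(x,y)$.

**Definition 1.** Let $\mathfrak n\subset\mathbb O^{k}$ be a submodule. For a quotient $\mathcal O_{U_\nu}^{k}\to Q$ supported on $C$, let $d(Q)$ be the length of $Q\otimes\mathbb O$, and let $\ell(Q)$ be the length of the image of $\mathfrak n$ in $Q\otimes\mathbb O$. Define

$$
T^\nu_{\mathfrak n}(v)=M^{-2k}\int v^{d(Q)}\,q^{\chi(Q)-(2\nu-2)\ell(Q)}\,de\ \in\ 1+v\,\mathbb Z((q))[[v]].
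$$

**Example 1.** Take $k=1$ and $\mathfrak n=\mathbb O$. Scaling $x$ and $y$ reduces the integral to quotients whose generic ideal is monomial. There are finitely many such ideals of each colength. By (2) and Lemma 1, every coefficient of $T^\nu_{\mathbb O}(v)$ is rational. For instance, the coefficient of $v$ is $q^{3-2\nu}/(1-q)^2$.

From now on we fix

$$
\Delta=\frac{(t-1)(t+9)}{t},\qquad f=xy(x^2-\Delta y^2),\qquad g=4x^4-\Delta^2y^4,
$$

and $\mathfrak n\subset\mathbb O^2$ denotes the submodule generated by the single vector $(f,g)$. The quartics $f$ and $g$ have no common factor.

Let $E\to C$ be the double cover $w^2=\Delta$. It is branched over $0,1,-9,\infty$. With the origin over $\infty$, it is an elliptic curve whose covering involution is $-1$, and $w$ has order $\pm1$ at each point of $E[2]$. Its $j$-invariant $2^6\cdot91^3/2025$ is not an integer, so $\operatorname{End}(E)=\mathbb Z$.

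## 3. Mapping quotients to an elliptic curve

The local half of the proof is the following statement.

**Theorem 2.** *For some $\nu$ with $2\le\nu\le38$, the coefficient $[v^9]\,T^\nu_{\mathfrak n}(v)$ is not D-finite.*

### 3.1. Three Hilbert functions

Scaling the fibres of $U_\nu$ preserves $\mathfrak n$. We may therefore integrate only over those $Q$ whose generic stalk is a graded quotient $\mathsf Q=\bigoplus \mathsf Q_j$ of $\mathbb K[x,y]^2$. Put $h_j=\dim\mathsf Q_j$, so that $\sum h_j=9$.

Let $\mathcal Q_j$ be the quotient bundle of the trivial bundle $\mathbb C[x,y]_j^2\otimes\mathcal O_C$ with generic fibre $\mathsf Q_j$. The unique pure quotient with generic stalk $\mathsf Q$ is $\bigoplus\mathcal Q_j(j\nu)$. Let $\mathcal F\subset \mathcal O^2$ be its kernel. The quotients with generic stalk $\mathsf Q$ correspond to the zero-dimensional quotients of $\mathcal F$ supported on $C$. Since $\mathsf Q$ is graded, the stalks of $\mathcal F$ do not depend on $\nu$ up to isomorphism. Hence

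$$
[v^9]\,T^\nu_{\mathfrak n}=\sum_{i=0}^{36}q^{\nu i}\,\Theta_i,\qquad
\Theta_i=\int_{\sum jh_j-2\ell=i} q^{\sum\chi(\mathcal Q_j)+2\ell}\,M^{-4}Z_{\mathcal F,C}\,de,
$$

where $\Theta_i$ is independent of $\nu$. The matrix $(q^{\nu i})$, with $2\le\nu\le38$, is invertible over $\mathbb C(q)$ by the Vandermonde determinant. It is thus enough to prove that $\Theta_{20}\notin\mathcal D$.

**Lemma 2.** *A quotient contributing to $\Theta_{20}$ has one of the following types:*

1. *$h=(1,2,2,2,2)$ and $\ell=0$;*
2. *$h=(1,2,3,1,1,1)$ and $\ell=0$;*
3. *$h=(2,1,1,1,1,1,1,1)$ and $\ell=4$.*

*Proof.* Suppose that $h_j=1$ for some $j\ge1$. Then $\mathsf Q_j$ is generated by one element of $\mathsf Q_{j-1}$, and some nonzero linear form kills that element. This form kills $\mathsf Q_{\ge j}$, so $h_{j'}\le1$ for all $j'\ge j$.

If $h_3=0$, then $\sum jh_j<20$.

If $h_3\ge2$, then $h$ is obtained from $(1,2,2,2)$ by adding $1$ in two positions $i\le i'$, with $i+i'=8+2\ell$. The sequence $h$ has no internal zeros, so $i=i'=4$. This is type 1.

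If $h_3=1$, let $m$ be the top degree. Then $h=(1+x_0,1+x_1,1+x_2,1,\dots,1)$ with $x_0+x_1+x_2=8-m$. Since $\mathsf Q_4$ generates $\mathsf Q_{\ge4}$, we have $\ell\in\{0,m-3\}$. We need

$$
x_1+2x_2=20+2\ell-\tfrac12m(m+1),
$$

and the left side lies between $0$ and $2(8-m)$. The possible values are:

| $m$ | 3 | 4 | 5 | 6 | 7 | 8 |
|---|---|---|---|---|---|---|
| right side, $\ell=0$ | 14 | 10 | 5 | −1 | −8 | −16 |
| right side, $\ell=m-3$ | 14 | 12 | 9 | 5 | 0 | −6 |
| $2(8-m)$ | 10 | 8 | 6 | 4 | 2 | 0 |

Only $(m,\ell)=(5,0)$ and $(7,4)$ remain. They force $(x_0,x_1,x_2)=(0,1,2)$ and $(1,0,0)$, which are types 2 and 3. ∎

### 3.2. The rational terms

**Lemma 3.** *Types 2 and 3 contribute rational functions to $\Theta_{20}$.*

*Proof.* Let $\varphi$ be the linear form found in the previous proof. The two Hilbert functions force, respectively,

$$
\mathsf Q\cong\mathbb K[x,y]/(\varphi\,\mathfrak m^2+\mathfrak m^6),\qquad
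\mathsf Q\cong\mathbb K\oplus\mathbb K[x,y]/\big((\varphi)+\mathfrak m^8\big).
$$

In the first case, the degree 4 relations are exactly the multiples of $\varphi$, which determines the degree 3 relations. In the second, $\varphi$ kills $\mathsf Q_1$ and another linear form is injective on $\mathsf Q_1$, so $\varphi$ also kills $\mathsf Q_0$.

In each case the quotients are parametrized by $(p,\lambda)\in\mathbb P^1(\mathbb K)^2$. Here $p$ is the value of $y/x$ at the zero of $\varphi$, and $\lambda=(\lambda_1:\lambda_2)$ gives the images of the two generators in the large cyclic summand. Near any point of $C$, linear changes of coordinates and generators make $(p,\lambda)$ constant. So $M^{-4}Z_{\mathcal F,C}$ is a fixed rational function, by (2) and Lemma 1. The $\mathcal Q_j$ are pulled back from $\mathbb P^1\times\mathbb P^1$, so $\sum\chi(\mathcal Q_j)$ depends only on $\operatorname{ht}p$ and $\operatorname{ht}\lambda$.

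The integral over all $(p,\lambda)$, without the factor $q^{2\ell}$, localizes to four points and is rational. For both types it therefore suffices to treat the locus $\ell=0$. This locus is given by $\lambda_1f(p)+\lambda_2g(p)=0$, which determines $\lambda$ from $p$.

For $p\ne0,\infty$, put $z=wp$ and $F(z)=(z-z^3)/(4-z^4)$. Then $2\operatorname{ht}\lambda$ is the degree of the function $F(z)/w$ on $E$. The function $z$ is odd, so it has a zero or a pole at each point of $E[2]$. At such a point, $\operatorname{ord}F(z)=|\operatorname{ord}z|$. Thus $\deg(F(z)/w)$ is $4\deg z$ plus a correction depending only on the orders of $z$ along $E[2]$. Both heights are therefore unchanged when $p$ is multiplied by an element of $\mathbb C^*$. The integral localizes to $p=0,\infty$ and is rational. ∎

### 3.3. The theta term

Let $\rho_0$ and $\rho_1$ be the rational functions that Lemma 1 attaches to $(xy)+(x,y)^5$ and $(x^2-ty^2)+(x,y)^5$. Put

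$$
u(q)=q^{36}(\rho_1/\rho_0)^3.
$$

**Lemma 4.** *There are rational functions $R,R_0,R_1$, with $R_0+R_1\neq0$, such that*

$$
\Theta_{20}=R+R_0\sum_{n\text{ even}}u^{n^2}+R_1\sum_{n\text{ odd}}u^{n^2}. \tag{3}
$$

*Proof.* By Lemma 3 we need only consider type 1. Here $\mathsf Q=\mathbb K[x,y]/((\varphi)+\mathfrak m^5)$ for a quadratic form $\varphi$, and the generators map to $\lambda=(\lambda_1:\lambda_2)$. The condition $\ell=0$ says that $\varphi$ divides $\lambda_1f+\lambda_2g$. For a given $\varphi$ there is at most one such $\lambda$.

*The quotients.* Write $\varphi=a(wy)^2-bx(wy)+cx^2$ and $z=wy/x$. Up to scalars and powers of $x$, the two quartics are $z-z^3$ and $4-z^4$. When $a=1$, their remainders modulo $z^2-bz+c$ are

$$
(1-b^2+c)z+bc,\qquad (2bc-b^3)z+4+b^2c-c^2.
$$

The determinant of these remainders is $(1+c)(4-c^2)-b^2(4-c)$. In general, $\lambda$ exists exactly when $x^2\varphi,xy\varphi,y^2\varphi,f,g$ are linearly dependent. That is a cubic condition on $\varphi$, so it is

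$$
b^2(4a-c)=(a+c)(4a^2-c^2). \tag{4}
$$

This smooth cubic is the classical Poncelet curve of the pencil. Take the flex $(0:1:0)$ as origin, so that $-1$ acts by $b\mapsto-b$. The degree 2 function $6-30a/(4a-c)$ has branch values $0,1,-9,\infty$. We may therefore identify (4) with $E$.

The form $\varphi$ is defined over $\mathbb K$, up to a scalar, precisely when $w\mapsto-w$ sends $(a:b:c)$ to $(a:-b:c)$. So quotients of type 1 correspond to morphisms $\psi:E\to E$ commuting with $-1$. These are

$$
\psi(P)=nP+\tau,\qquad n\in\mathbb Z,\quad \tau\in E[2].
$$

Assume for now that $n\ne0$, so that $\psi$ is étale of degree $n^2$.

*The discriminant.* On (4), the zeros of $b^2-4ac$ have $a\neq0$. With $a=1$ they are given by $b^2=4c$ and $c^3-3c^2+12c-4=0$. This cubic has three distinct nonzero roots. So there are six simple zeros, none in $E[2]$. Away from the four branch points, the discriminant of $\varphi$ therefore has $3n^2$ zeros on $C$, all simple.

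Now let $\epsilon\in E[2]$. The orders of $(a,b,c)$ at $\psi(\epsilon)$ are $(0,1,0)$ if $\psi(\epsilon)\ne0$, and $(1,0,1)$ if $\psi(\epsilon)=0$. After making $\varphi$ primitive, its discriminant on $C$ has order

$$
\operatorname{ord}_\epsilon w-\min\operatorname{ord}_\epsilon(aw^2,\,bw,\,c).
$$

For either sign of $\operatorname{ord}_\epsilon w$, this is $1$ in the first case and $0$ in the second. Altogether the discriminant has $3n^2+m$ zeros, all simple, where $m=\#\{\epsilon\in E[2]:\psi(\epsilon)\ne0\}$.

A primitive form over $\mathbb C[[t]]$ whose discriminant has order $0$ or $1$ is equivalent to $xy$ or $x^2-ty^2$, respectively. Locally $\mathcal F$ is the direct sum of $\mathcal O$ and the ideal $(\varphi)+(x,y)^5$. Hence

$$
2\operatorname{ht}\varphi=3n^2+m,\qquad M^{-4}Z_{\mathcal F,C}=\rho_0^2\,(\rho_1/\rho_0)^{3n^2+m}.
$$

*The exponent of $q$.* A general quartic in the pencil has six quadratic factors. So $w\lambda_2/\lambda_1=\kappa\circ\psi$ for a fixed function $\kappa$ of degree 6 on $E$. Since $\psi$ is étale, the orders of $\kappa\circ\psi$ along $E[2]$ depend only on $\tau$ and the parity of $n$. Thus $\operatorname{ht}\lambda-3n^2$ depends only on these data, as does $m$. It follows that

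$$
\sum_j\chi(\mathcal Q_j)=9+9\operatorname{ht}\lambda+(1+2+3)\operatorname{ht}\varphi=36n^2+c(n\bmod2,\tau)
$$

for some integers $c(n\bmod2,\tau)$.

The quotient $(n,\tau)$ therefore contributes $u^{n^2}$ times a rational function that depends only on $(n\bmod 2,\tau)$ and has lowest coefficient $1$. Summing over $\tau$ gives $R_0$ and $R_1$. Both have positive lowest coefficient, so $R_0+R_1\ne0$.

For $n=0$, the form $\varphi$ is $xy$ or $\Delta y^2+cx^2$ with $c\in\mathbb C^*$. Its discriminant again has only simple zeros, so these four quotients contribute rational functions. ∎

*Proof of Theorem 2.* Let $\Omega$ be the component of $\{|u|<1\}\subset\mathbb P^1$ containing $0$. The right side of (3) is meromorphic on $\Omega$, and $u$ maps $\Omega$ properly onto the unit disc.

Let $\zeta$ be a root of unity of odd order $N$. Splitting $n$ into classes modulo $2N$ shows that, for either parity $j$,

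$$
\sum_{n\equiv j\ (2)}(\zeta e^{-\varepsilon})^{n^2}\ \sim\ \frac1{2N}\sqrt{\frac\pi\varepsilon}\,\sum_{k\bmod N}\zeta^{k^2}\qquad(\varepsilon\to0^+).
$$

The Gauss sum has absolute value $\sqrt N$. Choose $q_i\in\Omega$ with $u(q_i)=\zeta e^{-\varepsilon_i}$ and $\varepsilon_i\to0$, converging to a point $q_\zeta$. The points $q_\zeta$ are distinct. For all but finitely many $\zeta$, the functions $R,R_0,R_1$ are finite at $q_\zeta$ and $R_0+R_1$ is nonzero there. Then $\Theta_{20}(q_i)\to\infty$.

Suppose that $\Theta_{20}$ satisfies a linear differential equation with polynomial coefficients. Choose $\zeta$ as above, with $q_\zeta$ an ordinary point of the equation and not a critical point of $u$. A suitable small neighbourhood of $q_\zeta$ meets $\Omega$ in a half-disc, and every solution on this half-disc extends holomorphically across $q_\zeta$. This is a contradiction. ∎

## 4. Mapping stable sheaves to pairs

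Fix $\nu$ as in Theorem 2, fix $r\ge2$, and put $s=r-1$. We omit pullbacks from the notation, and we write line bundles additively when convenient.

### 4.1. The threefold

We build $X$ in three steps.

**Step 1.** Let $Y_0$ be the blow-up of $\mathbb P^3$ in $\nu+1$ collinear points. The strict transform $C$ of the line has a Zariski neighbourhood isomorphic to $U_\nu$. Let $N_0$ be the class of surfaces of degree $\nu+1$ through the points. It is base point free, and $C$ is the only curve that it contracts.

Let $\mathcal N\subset\mathcal O_{Y_0}^2$ be the sheaf of sections whose germ at the generic point of $C$ lies in $\mathfrak n+\mathfrak m^9\mathbb O^2$. It equals $\mathcal O^2$ away from $C$. Choose an ample line bundle $\mathcal H$ such that $\mathcal N\otimes\mathcal H$ is globally generated and $L_0=K_{Y_0}\otimes\mathcal H^2$ is ample.

Take a general section of $\mathcal N\otimes\mathcal H$. Its germ generates $\mathfrak n$ modulo $\mathfrak m^9\mathbb O^2$. By Bertini's theorem its zero scheme $G$ is a curve, smooth away from $C$. We have the Koszul sequence

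$$
0\to\mathcal H^{-2}\to(\mathcal H^{-1})^{\oplus2}\to I_G\to0. \tag{5}
$$

It gives $\omega_G=L_0|_G$. Together with Kodaira vanishing it also gives $H^0(\mathcal O_G)=\mathbb C$. Write $\Sigma=C\cup C'$ for the support of $G$, where $C'$ is the union of the other components.

**Step 2.** Choose $m$ so that $I_\Sigma((m-1)N_0)$ is globally generated away from $C$. A general $S\in|mN_0|$ misses $C$ and meets $C'$ transversally. Let $Y$ be the blow-up of $Y_0$ in $S\cap C'$, with total exceptional divisor $D$. We identify $G$ and $\Sigma$ with their strict transforms.

The class $N=mN_0-D$ is base point free and has degree zero on $\Sigma$. It has positive degree on every other curve. Indeed, the base locus of $N-N_0$ lies in $\Sigma$, and $N$ is ample on $D$. So $N$ defines a birational morphism $\pi$ contracting exactly $\Sigma$. The components of $\Sigma$ have linearly independent classes, since each component of $C'$ meets its own components of $D$.

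**Step 3.** For $1\le i\le s$ and $\delta\in\{2,3,4\}$, choose a general plane curve $\Gamma_{i,\delta}\subset\mathbb P^3$ of degree $\delta$. These curves are smooth and pairwise disjoint, and they miss the image of $\Sigma$. We regard them as curves in $Y$.

For a large integer $k$, let $\Pi$ be the intersection of three general members of $|kN|$. It consists of $k^3N^3$ reduced points, away from $\Sigma$ and the $\Gamma_{i,\delta}$. Let $X$ be the blow-up of $Y$ in all the $\Gamma_{i,\delta}$ and in $\Pi$, with exceptional divisors $D_{i,\delta}$ and $D_p$. Put

$$
X^\circ=X\setminus\Sigma,\qquad L=L_0+\sum_i(D_{i,2}+D_{i,3})-\sum_{p\in\Pi}D_p,\qquad A=K_X-L.
$$

Given $\boldsymbol\delta\in\{2,3,4\}^s$, write $D_i=D_{i,\delta_i}$ and

$$
P_0=\mathcal O_X,\qquad P_i=L^{-1}(-D_i)\ \ (1\le i\le s),\qquad P=\bigoplus_{i=1}^sP_i.
$$

**Lemma 5.**

*(a) The groups $H^1(X^\circ,P_i^{-1}\otimes P_j)$ are finite-dimensional. They vanish when $j\ge1$ and $i\ne j$.*

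*(b) There is an exact sequence $0\to A\to\mathcal E\to I_G\to0$, with $\mathcal E$ locally free, that agrees with (5) near $C$. Let $\gamma\in H^1(X^\circ,A)$ be its class. Suppose that $\mathcal O_X/I$ is supported on $\Sigma$ and has length at most $1$ at the generic points of $C'$. Then the image of $\operatorname{Ext}^1(I,A)$ in $H^1(X^\circ,A)$ lies in $\mathbb C\gamma$.*

*(c) We have $H^2(D_{i,\delta},A)=0$ and $H^1(D_{i,4},A)=0$. For $\delta=2,3$, the restriction of $\gamma$ to $D_{i,\delta}$ is nonzero. The numbers $m_\delta=h^1(D_{i,\delta},A)$ satisfy $m_2\neq m_3$.*

*Proof.* (a) For a line bundle $\mathcal L$, Serre duality gives

$$
H^2_\Sigma(\mathcal L)=\varinjlim_n H^1\big(K_X\otimes\mathcal L^{-1}\otimes\mathcal O/I_\Sigma^n\big)^*.
$$

For our bundles this can be computed on $Y$. The fibres of $\pi$ have dimension at most one, so each $H^1$ on the right is a quotient of the finite-length module $R^1\pi_*(K_Y\otimes\mathcal L^{-1})$. This proves finite-dimensionality.

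If $j\ge1$ and $\mathcal L=P_i^{-1}\otimes P_j$, then $\mathcal L^{-1}$ is $\mathcal O$ or $L_0$ near $\Sigma$. Relative Kawamata–Viehweg vanishing gives $H^2_\Sigma(\mathcal L)=0$. It remains to show that $H^1(X,\mathcal L)=0$.

For $i\ge1$, we have $H^1(X,\mathcal O(D_i-D_j))=H^1(Y,I_{\Gamma_{j,\delta_j}})=0$. For $i=0$, we have $H^1(X,P_j)=H^1(Y,L_0^{-1}\otimes\prod_\Gamma I_\Gamma^{a_\Gamma})$ with $0\le a_\Gamma\le2$. This vanishes because $H^1(Y,L_0^{-1})=0$, and neither $L_0^{-1}|_\Gamma$ nor $L_0^{-1}\otimes I_\Gamma/I_\Gamma^2$ has a nonzero section.

(b) Put $A_Y=K_Y-L_0$. Kodaira vanishing on $Y_0$ gives $H^{>0}(Y,L_0)=0$, so $H^1(A_Y)=H^2(A_Y)=0$. Hence

$$
\operatorname{Ext}^1_Y(I_G,A_Y)=H^0(\omega_G\otimes L_0^{-1})=H^0(\mathcal O_G)=\mathbb C.
$$

By the Serre construction, a nonzero class defines a rank 2 bundle on $Y$. It agrees with (5) away from $D$, because the two extensions have the same local classes and $H^1(Y\setminus D,A_Y)=H^1(Y_0,\mathcal H^{-2})=0$. Pull this extension back to $X$ and push it out along

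$$
A_Y\to A=A_Y+\sum_iD_{i,4}+3\sum_{p\in\Pi}D_p. \tag{6}
$$

This gives $\mathcal E$. We also have $H^1(X,A)=H^2(Y,L_0\otimes I_\Pi)^*=0$, so $\operatorname{Ext}^1_X(I_G,A)$ is spanned by the class of $\mathcal E$.

Given $I$, put $I'=I\cap I_G$. The sheaf $I_G/I'$ is supported on $C$ and finitely many points. Near $C$, the sheaf $(I_G/I')\otimes L$ is a quotient of $(K_{Y_0}\otimes\mathcal H)^{\oplus2}$. This bundle and the conormal bundle are both positive on $C$, so $H^1((I_G/I')\otimes L)=0$. By duality, $\operatorname{Ext}^2(I_G/I',A)=0$. Thus $\operatorname{Ext}^1(I_G,A)\to\operatorname{Ext}^1(I',A)$ is onto. The restriction of $\operatorname{Ext}^1(I,A)$ to $X^\circ$ factors through $\operatorname{Ext}^1(I',A)$, which proves the claim.

(c) By (6), $A$ has degree $-1$ on the fibres of $D_{i,4}\to\Gamma_{i,4}$, so it has no cohomology there. For $\delta=2,3$, our sequence restricts on $D_{i,\delta}$ to the pullback of (5) from $\Gamma=\Gamma_{i,\delta}$. It does not split, since $\mathcal H^{-1}|_\Gamma$ has no sections. Finally, $m_\delta=2\,\mathcal H\cdot\Gamma+g(\Gamma)-1$, so $m_2<m_3$. ∎

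Let $\Lambda=\bigoplus_{i\ge1}\mathbb ZP_i\subset NS(X)$. Looking at the coefficients of $D_p$ and $D_i$ shows that $\Lambda$ is saturated. The class $B=kN-\sum_{p\in\Pi}D_p$ is nef and has degree zero on $\Sigma$.

**Lemma 6.** *For $k$ large, the following hold for every $\boldsymbol\delta$.*

*(a) There is a real ample class $H_0$ with $\{\xi\in NS(X):H_0^2\,\xi=0\}=\Lambda$.*

*(b) Suppose that $P'_0,\dots,P'_s\in\Lambda$ satisfy $\sum P'_a=\sum P_a$ and $B\cdot\sum P_a'^{\,2}\ge B\cdot\sum P_a^2$. Then the $P'_a$ are a permutation of $P_0,\dots,P_s$.*

*Proof.* (a) On the blow-up of $Y$ in $\Pi$, put $L'=L_0-\sum D_p$. The nef classes $L_0$ and $B$ satisfy

$$
L_0^2L'>0,\qquad B^2L'=k^2N^2L_0-k^3N^3<0.
$$

So there is a compact segment of ample classes $H'$ such that $H'^2L'$ has opposite signs at its ends.

For small $\tau>0$ and each of the curves $\Gamma$, let $\varepsilon_\Gamma$ be the small positive root of $2\varepsilon\,H'\cdot\Gamma+\varepsilon^2D_\Gamma^3=\tau$. The class $H=H'-\sum\varepsilon_\Gamma D_\Gamma$ is ample on $X$, depends continuously on $H'$, and satisfies $H^2D_\Gamma=\tau$. As $\tau\to0$, the function $H^2L+\tau$ tends uniformly to $H'^2L'$. It therefore vanishes somewhere on the segment, and there $H^2P_i=0$ for all $i$.

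By the Hodge index theorem, $H\mapsto H^2$ is an open map on the ample cone. We can therefore move $H^2$ to a very general point of $\Lambda^\perp$.

(b) Write $P'_a=\sum_{i\ge1}n_{ai}P_i$ and $n_a=\sum_in_{ai}$. Then $\sum_an_{ai}=1$ and $\sum_an_a=s$. Put $\epsilon_i=1$ if $\delta_i\le3$, and $\epsilon_i=0$ if $\delta_i=4$. Let $b$ be the degree of $B$ on a general line of $\mathbb P^3$, which is proportional to $k$. We have

$$
-B\cdot P_a'^{\,2}=\mu n_a^2+b\sum_i\delta_i\big(n_{ai}^2+2\epsilon_in_an_{ai}\big),\qquad \mu=-B\cdot L^2=k^3N^3+O(k).
$$

The sum over $a$ is at least $(\mu-4sb)\sum n_a^2$. For the $P_a$ themselves it is $s\mu+O(k)$. For large $k$, the hypothesis thus forces $\sum n_a^2\le s$. After reordering, $n_0=0$ and $n_a=1$ for $a\ge1$.

Put $x_i=n_{0i}$, so that $\sum x_i=0$. The hypothesis becomes

$$
\sum_i\delta_i\Big(\sum_an_{ai}^2-1-2\epsilon_ix_i\Big)\le0.
$$

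Now $\sum_an_{ai}^2\ge x_i^2+|1-x_i|$. So the $i$th term is at least $-6x_i$ when $x_i\ge0$. When $x_i<0$, it is at least $\delta_i(2+2\epsilon_i)|x_i|\ge8|x_i|$. Hence all $x_i$ vanish, and $\sum_an_{ai}^2=1$ for each $i$. Since $n_a=1$ for $a\geq 1$, the matrix $(n_{ai})_{a,i\ge1}$ is a permutation matrix. ∎

### 4.2. Pairs

Fix $k$ as in Lemma 6, and fix $d$ with $0\le d\le9$. Let $\beta$ be the cycle $[G]+d[C]$.

**Definition 2.** A *pair* $(J,I)$ consists of subsheaves $J\subset(L^{-1})^{\oplus s}$ and $I\subset\mathcal O_X$ whose quotients are supported on $\Sigma$, with 1-cycles adding up to $\beta$. Its *weight* is

$$
|J,I|=\chi\big((L^{-1})^{\oplus s}/J\big)+\chi(\mathcal O_X/I).
$$

For a constructible condition $\mathcal C$ on pairs, put

$$
\langle\mathcal C\rangle=M^{-r\,e(\Sigma)}\int_{\mathcal C}q^{|J,I|}\,de.
$$

Let $\mathsf U_i=H^1(X^\circ,P_i^{-1})$. Restriction to $X^\circ$ attaches two vector spaces to each pair:

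$$
V=\operatorname{im}\Big(\operatorname{Ext}^1(J\cap P,\,I)\to\bigoplus_{i=1}^s\mathsf U_i\Big),\qquad
W=\operatorname{im}\Big(\operatorname{Ext}^1(I,\,J\otimes K_X)\to H^1(X^\circ,A)^{s}\Big).
$$

Both vary constructibly. The space $W$ is independent of $\boldsymbol\delta$, and it lies in $(\mathbb C\gamma)^s=\mathbb C^s$ by Lemma 5(b).

For $\eta\in\bigoplus\mathsf U_i$, let $\mathcal R_\eta$ be the reflexive sheaf on $X$ that extends the corresponding extension of $P$ by $\mathcal O$ on $X^\circ$. A subsheaf of $\mathcal R_\eta$ with quotient supported on $\Sigma$ has an intersection $I$ with $\mathcal O_X$ and an image $J\cap P$ in $P$. As in [CC06], we have the following description of the fibres of this map.

$(\ast)$ *The subsheaves of $\mathcal R_\eta$ giving $(J,I)$ form an affine space if $\eta\in V$. Otherwise there are none.*

Indeed, such a subsheaf is an extension of $J\cap P$ by $I$ restricting to $\eta$. Conversely, any such extension is torsion-free, so it embeds in $\mathcal R_\eta$. Once one subsheaf exists, the set of all of them is a torsor under $\operatorname{Hom}(J\cap P,\mathcal O_X/I)$.

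The series $\langle\eta\in V\rangle$ is unchanged when the components $\eta_i$ are rescaled. We may therefore define

$$
\mathsf S(\boldsymbol\delta)=\int_{\prod_i\mathbb P(\mathsf U_i)}\langle\eta\in V\rangle\,de.
$$

### 4.3. Wall-crossing

Define $c_1$ and $c_2$ by $c_1=\sum P_i$ and $\operatorname{ch}_2=\frac12\sum P_i^2-\beta$.

**Theorem 3.** *There are ample divisors $H_\sigma$, indexed by $\sigma\in\{\pm1\}^s$, for which no sheaf with invariants $r,c_1,c_2$ is strictly slope-semistable, and such that*

$$
\sum_\sigma\sigma_1\cdots\sigma_s\;\mathsf Z_{X,H_\sigma,r,c_1,c_2}(q)=q^{-\sum_{i=0}^s\chi(P_i)}\;\mathsf S(\boldsymbol\delta).
$$

*Proof.* Let $F$ be torsion-free with invariants $r,c_1,c_2$. For a saturated subsheaf $F'$ of rank strictly between $0$ and $r$, put

$$
\xi(F')=c_1(F')-\tfrac{\operatorname{rk}F'}{r}\,c_1.
$$

This is nonzero because $c_1$ is primitive. Stability with respect to $\alpha=H^2$ means that $\alpha\cdot\xi(F')<0$ for all $F'$.

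*The chambers.* We use the standard local finiteness of walls; see [GT17, §6]. Suppose that $F$ is $H^2$-semistable and $H^2\xi(F')=0$. Bogomolov's inequality for $F'$ and $F/F'$ bounds $-H\xi(F')^2$ in terms of $H,r,c_1,c_2$. (The inequality extends to real ample classes by openness of stability.) By the Hodge index theorem, only finitely many classes $\xi(F')$ occur in this way for $H$ near $H_0$, independently of $c_3$.

Choose a convex neighbourhood of $\alpha_0=H_0^2$ so small that the finite set $\Xi$ of classes occurring there lies in $\Lambda_{\mathbb Q}$. The classes $\xi_i=P_i-c_1/r$, for $1\le i\le s$, form a basis of $\Lambda_{\mathbb Q}$. Choose rational ample classes $H_\sigma$, with $\alpha_\sigma=H_\sigma^2$ in this neighbourhood, such that

$$
\operatorname{sign}(\alpha_\sigma\xi_i)=\sigma_i,\qquad|\alpha_\sigma\xi_1|\gg\dots\gg|\alpha_\sigma\xi_s|.
$$

For $\xi=\sum x_i\xi_i\in\Xi$, the sign of $\alpha_\sigma\xi$ is then the sign of $\sigma_jx_j$, where $j$ is the first index with $x_j\neq0$.

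On the segment from $\alpha_0$ to $\alpha_\sigma$, the function $\alpha\mapsto\max_{F'}\alpha\cdot\xi(F')$ is piecewise linear. It cannot vanish except at $\alpha_0$, because no element of $\Xi$ is orthogonal to $\alpha_\sigma$. So there are no strictly $\alpha_\sigma$-semistable sheaves. Moreover, $F$ is $\alpha_\sigma$-stable if and only if it is $\alpha_0$-semistable and

$$
\alpha_\sigma\xi(F')<0\quad\text{whenever}\quad\alpha_0\xi(F')=0. \tag{7}
$$

*Cancellation.* Take a Jordan–Hölder filtration of an $\alpha_0$-semistable $F$, with torsion-free factors. The ranks and first Chern classes of the factors do not depend on the filtration [HL10, §1.6]. Suppose there are fewer than $r$ factors. Then the classes $\xi(F')$ in (7) span a space of dimension less than $s$. Some index $j$ is never the first nonzero coordinate of a vector in this space, so (7) does not depend on $\sigma_j$. Such an $F$ cancels from the signed sum.

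*The remaining sheaves.* Suppose there are $r$ factors. They have the form $P'_a\otimes I_{Z_a}$, with $P'_a\in\Lambda$ and $\dim Z_a\le1$. Comparing $\operatorname{ch}_2$ gives

$$
\tfrac12\sum P_a'^{\,2}-\sum[Z_a]=\tfrac12\sum P_a^2-\beta.
$$

Intersect with $B$ and apply Lemma 6(b). The $P'_a$ are then a permutation of the $P_a$, and $\sum[Z_a]$ has class $\beta$. Intersecting with $N$ and with $B$ shows that this cycle is supported on $\Sigma$ and on fibres of the $D_{i,\delta}$. Intersecting with the $D_{i,\delta}$ excludes those fibres. So $\sum[Z_a]=\beta$ as cycles.

Away from finitely many points of $X^\circ$, the sheaf $F$ is thus an iterated extension of the $P_a$. Removing finitely many points does not change $H^1$ of a vector bundle. By Lemma 5(a), $F^{**}\cong\mathcal R_\eta$ for some $\eta$. The $P_a$ are distinct line bundles of equal $\alpha_0$-slope, so there are no maps between different ones. Hence $\eta$ is unique up to rescaling its components.

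If some $\eta_i$ is zero, then $\mathcal R_\eta$ is decomposable and $F$ is never stable. Otherwise no $P_i$ with $i\ge1$ maps to $\mathcal R_\eta$, so every $F'$ in (7) generically contains $P_0$. The classes $\xi(F')$ are then exactly the sums $-\sum_{i\in S}\xi_i$ over nonempty $S\subset\{1,\dots,s\}$. Thus $F$ is stable precisely for $\sigma=(1,\dots,1)$.

The signed sum therefore counts the subsheaves $F\subset\mathcal R_\eta$ with the given invariants, for $[\eta]\in\prod\mathbb P(\mathsf U_i)$. Distinct subsheaves are non-isomorphic, because $\mathcal R_\eta$ is simple. The part of $\mathcal R_\eta/F$ supported in $X^\circ$ contributes $M^{r\,e(X^\circ)}$. The part supported on $\Sigma$ is counted by $(\ast)$, and the corresponding subsheaf has $-\chi=|J,I|-\sum\chi(P_i)$. ∎

## 5. Condensation relation

We now connect the pairs of Section 4 with the weighted quotients of Section 3. For $\theta\in\mathbb C^s$, put $\Phi(\theta)=\langle\theta\perp W\rangle$. Rescaling the summands of $(L^{-1})^{\oplus s}$ shows that $\Phi(\theta)$ depends only on which entries of $\theta$ are nonzero. The series $\Phi(0)$ counts all pairs, so it is a coefficient in a product of two Quot scheme generating functions. The condensation relation splits this product into two terms.

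**Theorem 4.** *Let $a=-\mathcal H\cdot C$. For $0\le d\le9$,*

$$
\Phi(0)=\Phi(1,0,\dots,0)+q^{\chi(\mathcal O_G)}\,[v^d]\Big(T^\nu_{\mathfrak n}(q^av)\;T^\nu_{\mathbb O}(q^{2a}v)^{r-2}\Big). \tag{8}
$$

*Proof.* For each pair, the set of $c\in W$ with first entry $1$ is empty if $(1,0,\dots,0)\perp W$, and is an affine space otherwise. The group $GL_s$ acts on pairs, so $\langle c\in W\rangle$ is the same for all $c\ne0$. Integrating over $c\in\{1\}\times\mathbb C^{s-1}$ gives

$$
\Phi(0)-\Phi(1,0,\dots,0)=\big\langle(\gamma,0,\dots,0)\in W\big\rangle.
$$

The reflexive sheaf attached to $(\gamma,0,\dots,0)$ is $\mathcal E\oplus A^{\oplus(s-1)}$, which is an extension of $I_G$ by $A^{\oplus s}$. We apply the argument for $(\ast)$ to this sheaf. The right side becomes an integral over its quotients $Q$ supported on $\Sigma$. Such a quotient is related to its pair by

$$
0\to A^{\oplus s}/(J\otimes K_X)\to Q\to I_G/I\to0.
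$$

The cycle of $Q$ is $\beta-[G]=d[C]$. The subsheaf on the left is the image of $A^{\oplus s}$; write $\ell[C]$ for its cycle. Since $K_X\cdot C=2\nu-2$, we get

$$
|J,I|=\chi(\mathcal O_G)+\chi(Q)-(2\nu-2)\ell.
$$

The part of $Q$ supported on $\Sigma\setminus C$ contributes $M^{r\,e(\Sigma\setminus C)}$. For the part supported on $C$, we localize with respect to the torus that scales the $s-1$ summands $A$. The fixed quotients are direct sums, so the integral factors.

Near $C$, the inclusion $A\subset\mathcal E$ is the one in (5). At the generic point of $C$, its image agrees with $\mathfrak n$ modulo $\mathfrak m^9$, and $\mathfrak m^9$ kills every module of length at most $9$. So $\mathcal E=(\mathcal H^{-1})^{\oplus2}$ contributes $T^\nu_{\mathfrak n}(q^av)$ up to order $v^9$. Each of the other $r-2$ summands is $\mathcal H^{-2}$ near $C$ and contributes $T^\nu_{\mathbb O}(q^{2a}v)$. ∎

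It remains to obtain the series $\Phi$ from Theorem 3. This is where we use the three choices for each $\delta_i$.

**Lemma 7.** *Each $\Phi(\theta)$ is a $\mathbb Q$-linear combination of the series $\mathsf S(\boldsymbol\delta)$.*

*Proof.* Put $\mathsf U=H^1(X^\circ,L)$ and $\mathcal T_i=L^{-1}|_{D_i}$. By Serre duality, $\operatorname{Ext}^j(\mathcal T_i,\mathcal O_X)=H^{3-j}(D_i,A)^*$. The sequence $0\to P_i\to L^{-1}\to\mathcal T_i\to0$ and Lemma 5(c) give an exact sequence

$$
0\to\mathsf U\to\mathsf U_i\xrightarrow{\ \partial\ }\overline{\mathsf U}_i:=H^1(D_i,A)^*.
$$

In particular $\mathsf U_i=\mathsf U$ when $\delta_i=4$.

By $(\ast)$, the series $\langle\eta\in V\rangle$ depends only on the extension $\mathcal R_\eta$ in a neighbourhood of $\Sigma$. So it does not depend on $\delta_i$ when $\eta_i\in\mathsf U$. Fix $\boldsymbol\delta\in\{2,3\}^s$. Inclusion–exclusion over the ways of replacing entries of $\boldsymbol\delta$ by $4$ expresses

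$$
\mathsf S'(\boldsymbol\delta)=\int_{\prod_i(\mathbb P(\mathsf U_i)\setminus\mathbb P(\mathsf U))}\langle\eta\in V\rangle\,de
$$

as a signed sum of series $\mathsf S$.

For a fixed pair and a fixed $\bar\eta\in\bigoplus\overline{\mathsf U}_i$, the set $\{\eta\in V:\partial\eta=\bar\eta\}$ is empty or an affine space. Therefore

$$
\mathsf S'(\boldsymbol\delta)=\int_{\prod_i\mathbb P(\overline{\mathsf U}_i)}\langle\bar\eta\in\partial V\rangle\,de.
$$

Put $\mathcal T=\bigoplus\mathcal T_i$, which is supported away from $\Sigma$. The sequence $0\to J\cap P\to J\to\mathcal T\to0$ shows that $\partial V$ is the kernel of

$$
\bigoplus_i\overline{\mathsf U}_i=\operatorname{Ext}^2(\mathcal T,I)\to\operatorname{Ext}^2(J,I).
$$

The Serre dual of this map is $\operatorname{Ext}^1(I,J\otimes K_X)\to\bigoplus_iH^1(D_i,A)$. It is the map onto $W$ followed by restriction of the $i$th component to $D_i$. Hence $\bar\eta\in\partial V$ if and only if $\theta\perp W$, where $\theta_i=\bar\eta_i(\gamma|_{D_i})$.

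By Lemma 5(c), the equation $\theta_i=0$ cuts out a hyperplane in $\mathbb P(\overline{\mathsf U}_i)$. The hyperplane has Euler characteristic $m_{\delta_i}-1$, and its complement has Euler characteristic $1$. Thus

$$
\mathsf S'(\boldsymbol\delta)=\sum_{\theta\in\{0,1\}^s}\Phi(\theta)\prod_{i:\,\theta_i=0}(m_{\delta_i}-1).
$$

The matrix of this linear system is the $s$th tensor power of $\begin{pmatrix}m_2-1&1\\m_3-1&1\end{pmatrix}$. It is invertible because $m_2\ne m_3$. ∎

*Proof of Theorem 1.* Consider the finitely many series $\mathsf Z_{X,H_\sigma,r,c_1,c_2}$ in Theorem 3, for $0\le d\le9$ and all $\boldsymbol\delta$ and $\sigma$. Suppose that they all lie in $\mathcal D$. By Theorem 3 and Lemma 7, every $\Phi(\theta)$ lies in $\mathcal D$. By (8), so do the coefficients of $v^0,\dots,v^9$ in

$$
T^\nu_{\mathfrak n}(q^av)\;T^\nu_{\mathbb O}(q^{2a}v)^{r-2}.
$$

By Example 1, the second factor is a unit of $\mathbb C(q)[[v]]$. Dividing by it gives $[v^9]\,T^\nu_{\mathfrak n}\in\mathcal D$, which contradicts Theorem 2. ∎
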